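# Absence of Resonances for the Heisenberg Model on a Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a weighted sum of the transpositions along the edges of a connected graph, acting in the irreducible representations of the symmetric group. We show that its characteristic polynomials are irreducible, and we find all linear relations among its eigenvalues. In particular, the spin 1/2 Heisenberg model on any connected graph with at least five vertices satisfies the nonresonance condition for almost all couplings.

## Introduction

A Hamiltonian satisfies the *nonresonance condition* if an equality $E_1-E_2=E_3-E_4\ne0$ between its eigenvalues forces $E_1=E_3$ and $E_2=E_4$. The condition goes back to von Neumann's quantum ergodic theorem [N]. It is the standard hypothesis of theorems on the equilibration of isolated quantum systems, see [R], [LPSW], [S].

For a given interacting model the condition is usually assumed. If a family of Hamiltonians contains arbitrary one-site terms, the condition holds for almost all its members, cf. [H], because one may switch the interaction off. A rotation invariant model has no such terms. We know of no earlier proof for the Heisenberg model $\sum x_{ij}\,\mathbf S_i\cdot\mathbf S_j$, even on an open chain with random couplings.

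In this paper we prove the condition for the spin 1/2 model on every connected graph with $n\ge5$ vertices, for all algebraically independent couplings. We obtain it from a description of all linear relations among the eigenvalues of the element $H=\sum x_{ij}\,(i\,j)$ of the group algebra of $S_n$. Up to a constant, $H$ is the generator of the interchange process. The relations come from three sources only: traces, the sign character, and the exterior powers of the reflection representation.

On the way we show that the characteristic polynomial of $H$ in each irreducible representation is irreducible. Frobenius proved this when every group element has its own variable. For smaller generating sets of a group it may fail, see [KV]. For the Coxeter generators of $S_n$, it is known that the polynomial determines the representation [CST].

The same exceptional partitions, hooks and self-conjugate ones, occur in Marin's description of the Lie algebra generated by transpositions [M]. The closest work in method concerns the Gaudin model, whose joint eigenvectors are labelled by standard tableaux and permuted by the cactus group [W], [LR]. Our Hamiltonians are not assumed to belong to a commuting family. We obtain their monodromy by weakening the couplings at two leaves of a spanning tree.

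The paper is organized as follows. Sections 1 and 2 contain notation and the three families of relations. In Section 3 we construct monodromy transformations and prove irreducibility. In Section 4 we show that the monodromy group is large. The main results are Theorems 5.2 and 5.4.

## 1. Basic notation

We identify a partition $\lambda$ with its Young diagram and write $\lambda^*$ for the transposed diagram. The box $(i,j)$ has *content* $c=j-i$. A *corner* is a box whose removal leaves a diagram. Different corners have different contents, and so do different boxes that can be added to a diagram. We write $\mu\nearrow\lambda$ if $\mu$ is obtained from $\lambda$ by removing a corner.

For $\nu\nearrow\mu\nearrow\lambda$, let $d(\lambda/\nu)$ be the absolute difference of the contents of the two boxes of $\lambda/\nu$. If the boxes are adjacent, then $d(\lambda/\nu)=1$ and $\mu$ is determined by $\lambda$ and $\nu$. Otherwise $d(\lambda/\nu)\ge2$, and there are two intermediate diagrams $\mu_1,\mu_2$.

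A diagram is a *hook* if it does not contain the box $(2,2)$, and *symmetric* if $\lambda=\lambda^*$. We call it *ordinary* if it is neither.

**Lemma 1.1.** *Let $\lambda$ be a partition of $n\ge3$.*

a) *The set of all $\mu\nearrow\lambda$ determines $\lambda$.*

b) *At most one $\mu\nearrow\lambda$ is symmetric.*

c) *If $\mu\ne\mu^*$, $\mu\nearrow\lambda$ and $\mu^*\nearrow\lambda$, then $\lambda$ is symmetric.*

*Proof.* Any two different $\mu\nearrow\lambda$ have union $\lambda$. This gives c), and reduces a) to rectangles. Two different rectangles of area $n$ share $n-1$ boxes only for $n=2$. If two different $\mu$ were symmetric, then $\lambda$ would be symmetric with two corners of content zero. $\square$

Let $M_\lambda$ be the irreducible $S_n$-module corresponding to $\lambda$, realized by real orthogonal matrices, and let $f_\lambda=\dim M_\lambda$. The following facts are classical, see [JK], [OV].

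We have $M_{\lambda^*}=M_\lambda\otimes\mathrm{sgn}$ and $M_{(n-k,1^k)}=\bigwedge^kM_{(n-1,1)}$. If $n\ge5$, then $f_\lambda\ge n-1$ for all $\lambda\ne(n),(1^n)$.

The restriction of $M_\lambda$ to $S_{n-1}$ is the orthogonal sum $\bigoplus_{\mu\nearrow\lambda}M_\mu$, and
$$
\sum_{i<n}\,(i\;n)\Big|_{M_\mu}=c(\lambda/\mu). \tag{1.1}
$$

The $M_\nu$-isotypic component of $M_\lambda$ with respect to $S_{n-2}$ has the form $M_\nu\otimes L$. Put $d=d(\lambda/\nu)$. If $d=1$, then $\dim L=1$. If $d\ge2$, then $L$ has an orthonormal basis $e_1,e_2$ such that $M_\nu\otimes e_j\subset M_{\mu_j}$. By Young's orthogonal form, the basis can be chosen so that the transposition $\tau=(n-1\;\,n)$ acts on $L$ by the matrix
$$
\pm\begin{pmatrix}d^{-1}&\sqrt{1-d^{-2}}\\ \sqrt{1-d^{-2}}&-d^{-1}\end{pmatrix}. \tag{1.2}
$$

## 2. Exchange Hamiltonians and their monodromy

Let $\Gamma$ be a connected simple graph with vertices $1,\dots,n$. Attach a complex variable $x_{ij}$ to each edge, and set
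$$
H(x)=\sum_{ij\in\Gamma}x_{ij}\,(i\;j),\qquad \sigma(x)=\sum_{ij\in\Gamma}x_{ij},\qquad P_\lambda(t;x)=\det\bigl(t-H(x)\big|_{M_\lambda}\bigr).
$$
The polynomials $P_\lambda$ have integer coefficients and are monic in $t$.

By Schur–Weyl duality,
$$
(\mathbb C^k)^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes M_\lambda, \tag{2.1}
$$
where $\lambda$ runs over the partitions of $n$ with at most $k$ rows, and $V_\lambda$ is the irreducible $\mathfrak{gl}_k$-module with highest weight $\lambda$. For $k=2$ we have $\mathbf S_i\cdot\mathbf S_j=\frac12(i\;j)-\frac14$. Thus the Heisenberg Hamiltonian is $H/2-\sigma/4$.

Let $U_\Gamma$ be the set of points $x$ at which each $P_\lambda$, taken separately, has simple roots. It is Zariski open, hence connected, and we will see that it is nonempty.

Fix a base point in $U_\Gamma$. Let $R_\lambda$ be the set of the $f_\lambda$ roots of $P_\lambda$, regarded as germs of holomorphic functions at this point. Analytic continuation along loops in $U_\Gamma$ defines a group $G_\Gamma$ of permutations of the disjoint union of the sets $R_\lambda$. We call it the *monodromy group*. The polynomial $P_\lambda$ is irreducible over $\mathbb C$ if $G_\Gamma$ is transitive on $R_\lambda$. The choice of the base point will not matter in the statements of the theorems.

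There are three families of linear relations among the roots. If $\chi_\lambda$ is the trace of a transposition in $M_\lambda$, then
$$
\sum_{E\in R_\lambda}E=\chi_\lambda\,\sigma. \tag{2.2}
$$
Tensoring with the sign character gives
$$
R_{\lambda^*}=-R_\lambda. \tag{2.3}
$$
The involution $E\mapsto-E$ commutes with $G_\Gamma$.

Finally, let $\theta_1,\dots,\theta_{n-1}$ be the eigenvalues of $\sigma-H$ in $M_{(n-1,1)}$, that is, of the weighted Laplacian of $\Gamma$ on functions with zero sum. The operator $1-(i\;j)$ has rank one in $M_{(n-1,1)}$. So its action in an exterior power is its extension as a derivation. Therefore
$$
R_{(n-k,1^k)}=\Bigl\{\sigma-\sum_{i\in I}\theta_i\;\Big|\;|I|=k\Bigr\},\qquad \theta_1+\dots+\theta_{n-1}=2\sigma. \tag{2.4}
$$

*Remark.* Let $T$ be a spanning tree of $\Gamma$. Setting the variables of the other edges to zero embeds $U_T$ in $U_\Gamma$ and $G_T$ in $G_\Gamma$. Irreducibility and distinctness of the $P_\lambda$, and linear independence of roots, also pass from $T$ to $\Gamma$. So it is enough to prove Theorems 3.2, 4.2 and 5.2 for trees.

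## 3. Degeneration at two leaves

Let $T$ be a tree with $n\ge3$ vertices. Number the vertices so that $n-1$ and $n$ are leaves, attached to vertices $v,w\le n-2$, respectively. We allow $v=w$. Let $T'$ be the tree obtained by deleting $n$, and $T''$ the tree obtained by deleting both leaves. Then
$$
H=H''(y)+a\,(v\;\,n-1)+b\,(w\;\,n),
$$
where $y$ denotes the variables of $T''$.

We write $G,G',G''$ for the three monodromy groups. The letters $\lambda,\mu,\nu$ denote partitions of $n,n-1,n-2$, and refer to $T,T',T''$, respectively. The branching rule gives
$$
P_\lambda\big|_{b=0}=\prod_{\mu\nearrow\lambda}P_\mu,\qquad P_\mu\big|_{a=0}=\prod_{\nu\nearrow\mu}P_\nu. \tag{3.1}
$$

**Proposition 3.1.** *Assume that the polynomials $P_\mu$ are irreducible and pairwise distinct, and likewise the polynomials $P_\nu$. Then $U_T$ is nonempty, and at a suitable base point formulae (3.1) give identifications*
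$$
R_\lambda=\bigsqcup_{\mu\nearrow\lambda}R_\mu=\{(\mu,E)\mid \nu\nearrow\mu\nearrow\lambda,\ E\in R_\nu\}
$$
*with the following properties.*

a) *The group $G$ contains $G'$, acting simultaneously on all copies of the sets $R_\mu$.*

b) *For every $d\ge2$ the group $G$ contains an element $s_d$ which acts on each $R_\lambda$ as follows. It interchanges $(\mu_1,E)$ and $(\mu_2,E)$ whenever $E\in R_\nu$ and $d(\lambda/\nu)=d$, and it fixes all other points.*

*The involution (2.3) takes $(\mu,E)$ to $(\mu^*,-E)$.*

*Proof.* By (3.1), the set of $(y,a)$ such that $(y,a,0)\in U_T$ is a nonempty Zariski open subset of $U_{T'}$. Its fundamental group maps onto that of $U_{T'}$. This proves a) for any base point with $b=0$.

Choose a real point $y$ at which the product of all $P_\nu$ has simple roots. For $E\in R_\nu$ let $m_E\in M_\nu$ be a real unit eigenvector of $H''(y)$. For $\nu\nearrow\mu$ and $i\le n-2$, regard $m_E$ as a vector in $M_\mu$ and set
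$$
h_i(E,\mu)=\langle m_E,\,(i\;\,n-1)\,m_E\rangle .
$$
The sum of these numbers over $E\in R_\nu$ is the trace of the compression of $(i\;\,n-1)$ to $M_\nu$. Conjugation by $S_{n-2}$ shows that this trace does not depend on $i$. Hence, by (1.1),
$$
\sum_{E\in R_\nu}h_i(E,\mu)=\frac{f_\nu\,c(\mu/\nu)}{n-2}. \tag{3.2}
$$

The number $h_i(E,\mu)$ is the trace of the same compression multiplied by the spectral projection
$$
\prod_{E'\in R_\nu,\ E'\ne E}\frac{H''-E'}{E-E'}.
$$
So it is a holomorphic germ in $y$, and analytic continuation permutes these germs as it permutes the roots $E$.

Suppose that $h_i(E,\mu_1)-h_i(E,\mu_2)$ vanishes identically for some $E$ and some $\mu_1\ne\mu_2$. Since $P_\nu$ is irreducible, $G''$ is transitive on $R_\nu$, and the difference vanishes for all $E\in R_\nu$. This contradicts (3.2). After a small real change of $y$, all such differences are therefore nonzero real numbers. We fix this $y$.

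Put $a=\varepsilon$, $b=\varepsilon u$. For $E\in R_\nu$, the corresponding eigenspace of $H''(y)$ in $M_\lambda$ is $m_E\otimes L$. Let $d=d(\lambda/\nu)\ge2$. The transposition $(i\;\,n-1)$ preserves $M_{\mu_1}$ and $M_{\mu_2}$, so its compression to this eigenspace is
$$
\mathrm{diag}\bigl(h_i(E,\mu_1),\,h_i(E,\mu_2)\bigr).
$$
Also $(w\;\,n)=\tau\,(w\;\,n-1)\,\tau$, and $\tau$ commutes with $H''$. Thus the compression of $(v\;\,n-1)+u\,(w\;\,n)$ is a scalar plus
$$
\alpha Z+u\beta\,\tau Z\tau,\qquad Z=\mathrm{diag}(1,-1),
$$
where $\alpha$ and $\beta$ are real and nonzero. By (1.2), the square of this matrix is the scalar
$$
D_{\lambda,E}(u)=\alpha^2-2\,(1-2d^{-2})\,\alpha\beta\,u+\beta^2u^2. \tag{3.3}
$$

Since $\frac12\le1-2d^{-2}<1$, the polynomial (3.3) has two nonreal conjugate zeros. They satisfy
$$
|\mathrm{Re}\,u|\,/\,|u|=1-2d^{-2}.
$$
In particular, polynomials (3.3) with different values of $d$ have no common zeros.

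Fix $d$. Choose a loop $\gamma$ in the $u$-plane, based at $0$ and avoiding the zeros of all the polynomials (3.3), as follows. It winds once around each zero in the upper half-plane that belongs to this value of $d$, and it has winding number zero around all other zeros. Along $\gamma$, the argument of $D_{\lambda,E}$ increases by $2\pi$ if $d(\lambda/\nu)=d$, and returns to its initial value otherwise.

Now let $\varepsilon\to0$. Consider $(H-E)/\varepsilon$ on the spectral subspace of the eigenvalues close to $E$. By first order perturbation theory [K, Chapter II], it tends to the compression computed above, uniformly for $u\in\gamma$. When this subspace is two-dimensional, the discriminant of the operator tends to $4D_{\lambda,E}(u)$.

For small $\varepsilon>0$ the loop $(y,\varepsilon,\varepsilon u)$, $u\in\gamma$, therefore lies in $U_T$. It interchanges the two eigenvalues close to $E$ exactly when $d(\lambda/\nu)=d$. At $u=0$ these two eigenvalues belong to $M_{\mu_1}$ and $M_{\mu_2}$.

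One value of $\varepsilon$ serves for the finitely many $d$ that occur. This proves b) with the base point $(y,\varepsilon,0)$, where $(\mu,E)$ labels the root of $P_\mu$ close to $E$. The last assertion is clear from this labelling. $\square$

*Remark.* The product of all $s_d$ is the analogue of the Bender–Knuth involution exchanging the entries $n-1$ and $n$ of a standard tableau. These involutions also describe the real monodromy of the Gaudin model, cf. [W], [LR].

**Theorem 3.2.** *For any connected graph, the polynomials $P_\lambda$ are irreducible over $\mathbb C$ and pairwise distinct.*

*Proof.* We use induction on $n$ for trees. The cases $n=1,2$ are clear.

For $n\ge3$ apply Proposition 3.1. The group $G'$ is transitive on each $R_\mu$. If $\mu_1,\mu_2\nearrow\lambda$ are different and $\nu=\mu_1\cap\mu_2$, then $s_{d(\lambda/\nu)}$ sends a point of $R_{\mu_1}$ to $R_{\mu_2}$. Hence
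$$
\text{the group generated by }G'\text{ and the }s_d\text{ is transitive on }R_\lambda. \tag{3.4}
$$
So $P_\lambda$ is irreducible. By (3.1) it determines the set of all $\mu\nearrow\lambda$, and by Lemma 1.1 it determines $\lambda$. $\square$

For $n\ge2$ it follows that no root is identically zero. Thus the involution (2.3) has no fixed points.

## 4. Alternating subgroups of the monodromy group

We keep the notation of Section 3. A family of subsets of a set is called a *connected cover* if any two points can be joined by a chain of its members in which consecutive members intersect.

**Lemma 4.1.** *Let $n\ge6$, and let $\lambda$ be neither a hook nor a rectangle. There is an ordinary $\mu\nearrow\lambda$ such that the sets $gR_\mu$, $g\in G$, form a connected cover of $R_\lambda$.*

*Proof.* For $\mu\nearrow\lambda$, let $B$ be the connected component containing $R_\mu$ of the cover by the sets $gR_\mu$. The group $G$ permutes the components transitively, and $G'$ preserves $B$. If every $s_d$ fixes some point of $R_\mu$, then every $s_d$ preserves $B$, and $B=R_\lambda$ by (3.4).

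It is therefore enough to find an ordinary $\mu$ with one of the following properties:

1. $d(\lambda/\nu)=1$ for some $\nu\nearrow\mu$;
2. $d(\lambda/\nu)$ takes at least two values for $\nu\nearrow\mu$.

Suppose that $\lambda$ has at least three corners. Consider the corners with the largest and the smallest content. Neither is $(2,2)$, because if $(2,2)$ is a corner, the only other possible corners are the ends of the first row and the first column. So removing either of them leaves a diagram which is not a hook. By Lemma 1.1, one of the two resulting diagrams is ordinary. The remaining corners of $\lambda$ give property 2 for it.

Suppose that $\lambda$ has two corners. If $\mu\nearrow\lambda$ is not a rectangle, it has a corner which is not a corner of $\lambda$. This gives property 1. So we look for an ordinary $\mu$ which is not a rectangle.

If one of the two diagrams $\mu$ is a hook, then $\lambda=(n-2,2)$ up to transposition, and we take $(n-3,2)$.

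Otherwise, by Lemma 1.1, the search fails only if one of the two diagrams is a rectangle. Up to transposition we then have $\lambda=(k+1,k^{l-1})$ with $k,l\ge2$. The second diagram is $(k+1,k^{l-2},k-1)$. It is not a rectangle, and it is symmetric only for $k=2$, $l=3$.

In the remaining case $\lambda=(3,2,2)$, take $\mu=(2,2,2)$. The group $G'$ has two orbits on $R_\lambda$, of sizes $f_\mu=5$ and $16$. The size of $B$ divides $21$, so $B=R_\lambda$. $\square$

For a diagram $\lambda$ which is not a hook, set
$$
\bar R_\lambda=(R_\lambda\cup R_{\lambda^*})/\pm .
$$
This set has $f_\lambda$ elements if $\lambda$ is ordinary, and $f_\lambda/2$ elements if $\lambda$ is symmetric. Its size is $5$ for $n=5$, and $5$, $8$ or $9$ for $n=6$. For $n=7$ the possible values of $f_\lambda$ are $14,21,35$, so $f_\lambda\ge14$ for all $n\ge7$. Thus
$$
|\bar R_\lambda|\ge5,\qquad |\bar R_\lambda|\ne6\qquad\text{for } n\ge5. \tag{4.1}
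$$

Let $N_\lambda$ be the normal subgroup of the monodromy group consisting of the elements which act trivially on $R_\kappa$ for all $\kappa\ne\lambda,\lambda^*$.

**Theorem 4.2.** *Let $\Gamma$ be a connected graph with $n\ge5$ vertices, and suppose that $\lambda$ is not a hook. Then $N_\lambda$ induces all even permutations of $\bar R_\lambda$.*

*Proof.* We use induction on $n$ for trees.

Let $n=5$, so that $\lambda=(3,2)$ up to transposition. The group $G$ is transitive on the five points of $R_\lambda$, and $G'$ has an orbit of size three. So the image of $G$ in $S_5$ has order divisible by $15$, and hence contains $A_5$. By (2.4), the group $G/N_\lambda$ embeds in the solvable group $S_4$. Therefore the image of $N_\lambda$ contains $A_5$.

Let $n\ge6$. Denote by $\bar G_\lambda$ the image of $G$ in the symmetric group of $\bar R_\lambda$.

*Step 1: $\bar G_\lambda$ contains the alternating group.*

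Suppose that $\lambda$ is a rectangle. The unique $\mu\nearrow\lambda$ is not a hook, and it is symmetric exactly when $\lambda$ is. So $\bar R_\lambda=\bar R_\mu$, and the induction hypothesis applies.

Otherwise take $\mu$ from Lemma 4.1. Since $\mu$ is ordinary, $R_\mu$ embeds in $\bar R_\lambda$. The group $N_\mu\subset G'$ induces all even permutations of this subset. By Lemma 1.1 c), it fixes all other points of $\bar R_\lambda$. Thus $\bar G_\lambda$ contains the alternating groups of all members of a connected cover of $\bar R_\lambda$. The alternating groups of two intersecting sets, each with at least three elements, generate the alternating group of their union. This proves the claim.

*Step 2: separation of different diagrams.*

For $\kappa\ne\lambda,\lambda^*$, let $C_\kappa$ be the kernel of the action of $G$ on $R_\kappa$. Its image in $\bar G_\lambda$ is normal, so it is either trivial or contains the alternating group. If the images of two normal subgroups contain the alternating group, so does the image of their commutator, and hence that of their intersection. Since $N_\lambda=\bigcap_\kappa C_\kappa$, it remains to show that each $C_\kappa$ acts nontrivially on $\bar R_\lambda$.

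If $\kappa$ is a hook, choose $\mu\nearrow\lambda$ which is not a hook. Then $N_\mu$ lies in $C_\kappa$ and acts nontrivially on $\bar R_\lambda$.

Suppose that $\kappa$ is not a hook and that $C_\kappa$ acts trivially on $\bar R_\lambda$. The kernel of $G\to\bar G_\kappa$ is abelian modulo $C_\kappa$. Its image in $\bar G_\lambda$ is an abelian normal subgroup, and is therefore trivial. We obtain a surjection $\bar G_\kappa\to\bar G_\lambda$.

By Step 1 and (4.1), this surjection is an isomorphism between alternating or symmetric groups of the same degree, different from $6$. Such an isomorphism is induced by a bijection of the underlying sets. So there is a $G$-equivariant bijection
$$
\phi:\bar R_\kappa\to\bar R_\lambda .
$$

The situation is now symmetric in $\lambda$ and $\kappa$, so we may assume that $\lambda$ is not a square. By the discussion in Step 1, there is an ordinary $\mu\nearrow\lambda$. The group $N_\mu$ acts nontrivially on $\bar R_\lambda$, hence on $\bar R_\kappa$. Replacing $\kappa$ by $\kappa^*$ if necessary, we get $\mu\nearrow\kappa$.

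In both $\bar R_\lambda$ and $\bar R_\kappa$, the set of points moved by $N_\mu$ is a copy of $R_\mu$. So $\phi$ restricts to a permutation of $R_\mu$ commuting with all even permutations. This restriction is the identity.

Let $\nu\nearrow\mu$ and $E\in R_\nu$. Since $E\ne-E$, two points interchanged by $s_d$ remain different in $\bar R_\lambda$. Hence, for $d\ge2$, the element $s_d$ moves the point $(\mu,E)$ of $\bar R_\lambda$ if and only if $d=d(\lambda/\nu)$. The same holds for $\kappa$. The equivariance of $\phi$ gives
$$
d(\lambda/\nu)=d(\kappa/\nu)\qquad\text{for all }\nu\nearrow\mu .
$$

The boxes $\lambda/\mu$ and $\kappa/\mu$ have different contents. So the content of every corner of $\mu$ is the mean of these two contents. Thus $\mu$ has one corner and is a rectangle, say with $k$ columns and $l$ rows. The two added boxes have contents $k$ and $-l$, and the corner has content $k-l$. We get $k-l=(k-l)/2$, so $\mu$ is a square. This is impossible, because $\mu$ is ordinary. $\square$

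## 5. Resonances

Suppose that $\lambda$ is not a hook. Let $W_\lambda$ be the space of functions $R_\lambda\to\mathbb C$ with zero sum if $\lambda$ is ordinary, and the space of odd functions $R_\lambda\to\mathbb C$ if $\lambda$ is symmetric.

**Lemma 5.1.** *For a tree with $n\ge5$ vertices, the $G$-module $W_\lambda$ is irreducible.*

*Proof.* If $\lambda$ is ordinary, then $G$ is doubly transitive on $R_\lambda$ by Theorem 4.2, and the claim follows.

Let $\lambda$ be symmetric and not a square. Then $n\ge6$. Take $\mu$ from Lemma 4.1, and put $e_r=\delta_r-\delta_{-r}$ for $r\in R_\lambda$. As an $N_\mu$-module, $W_\lambda$ is a sum of trivial modules and one nontrivial irreducible module. The latter is spanned by the differences $e_r-e_{r'}$ with $r,r'\in R_\mu$.

In any decomposition of $W_\lambda$ into two $G$-submodules, one summand must contain these differences. By Lemma 4.1 it contains $e_r-e_{r'}$ for all $r,r'\in R_\lambda$. Taking $r'=-r$, we see that it equals $W_\lambda$.

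If $\lambda$ is a square, then $n\ge9$ and $W_\lambda=W_\mu$ for the unique $\mu\nearrow\lambda$. This module is irreducible under $G'$ by the previous case. $\square$

**Theorem 5.2.** *Let $\Gamma$ be a connected graph with $n\ge5$ vertices. The following germs, taken together, are linearly independent over $\mathbb C$:*

a) *the germs $\theta_1,\dots,\theta_{n-1}$;*

b) *any $f_\lambda-1$ elements of $R_\lambda$, for one $\lambda$ from each pair $\{\lambda,\lambda^*\}$ of ordinary diagrams;*

c) *one element from each pair $\{E,-E\}\subset R_\lambda$, for each symmetric $\lambda$ which is not a hook.*

*Consequently, every linear relation among the eigenvalues of $H$ follows from (2.2), (2.3) and (2.4).*

*Proof.* We may assume that $\Gamma$ is a tree. Consider a relation
$$
\sum_i c_i\theta_i+\sum_\lambda F_\lambda=0,
$$
where $F_\lambda$ is a linear combination of the chosen elements of $R_\lambda$. An element of $N_\lambda$ fixes all terms other than $F_\lambda$. Hence it fixes $F_\lambda$ too.

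The map $p\mapsto\sum_{E\in R_\lambda}p(E)\,E$ from $W_\lambda$ to the span of the roots is $G$-equivariant and nonzero. By Lemma 5.1 it is injective. By (2.2) and (2.3), the germ $F_\lambda$ is the image of some $p\in W_\lambda$ plus a multiple of $\sigma$. Therefore $p$ is fixed by $N_\lambda$.

The vectors fixed by the normal subgroup $N_\lambda$ form a $G$-submodule of $W_\lambda$. It is proper by Theorem 4.2, so $p=0$.

For symmetric $\lambda$, this says that all coefficients of $F_\lambda$ vanish. For ordinary $\lambda$, it says that the coefficients are constant on $R_\lambda$. Since one root was omitted, they vanish again.

It remains to prove that $\theta_1,\dots,\theta_{n-1}$ are linearly independent. This holds for every tree, by induction on $n$. At $b=0$ these germs become the $n-2$ corresponding germs for $T'$ and one zero germ. So a linear relation can involve only the last $\theta_i$. That germ is not zero, because the Laplacian of a connected graph with positive weights is invertible on functions with zero sum.

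Finally, formulae (2.2)–(2.4) express every root through the germs listed in the theorem. This gives the last assertion. $\square$

**Corollary 5.3.** *Let $n\ge5$, and let the couplings $x_{ij}$ be numbers algebraically independent over $\mathbb Q$. Then every linear relation with rational coefficients among the eigenvalues of $H(x)$ follows from (2.2), (2.3) and (2.4).*

*Proof.* By Theorem 3.2, the discriminant of $\prod_\lambda P_\lambda$ is a nonzero polynomial with integer coefficients. So it does not vanish at $x$, and we may take $x$ as the base point.

A rational linear combination $F$ of the roots is algebraic over the field of rational functions with rational coefficients. If the germ $F$ is nonzero, it satisfies an equation $q_mF^m+\dots+q_1F+q_0=0$, where the $q_i$ are polynomials with rational coefficients and $q_0\ne0$. Since $q_0(x)\ne0$, we have $F(x)\ne0$. Now apply Theorem 5.2. $\square$

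**Theorem 5.4.** *Let $\Gamma$ be a connected graph with $n\ge5$ vertices, and let the real numbers $x_{ij}$ be algebraically independent over $\mathbb Q$. Consider the spin 1/2 Hamiltonian $\sum_{ij\in\Gamma}x_{ij}\,\mathbf S_i\cdot\mathbf S_j$.*

a) *Every eigenspace is an irreducible $SU(2)$-module.*

b) *If $m\le n-2$ and the eigenvalues $E_1,\dots,E_m,E'_1,\dots,E'_m$ satisfy*
$$
E_1+\dots+E_m=E'_1+\dots+E'_m,
$$
*then $(E'_1,\dots,E'_m)$ is a permutation of $(E_1,\dots,E_m)$.*

*In particular, the nonresonance condition holds for Lebesgue almost all couplings.*

*Proof.* We may replace the Hamiltonian by $H$. The product of all $P_\lambda$ has simple roots at $x$, so a) follows from (2.1).

Write the equality in b) as $\sum_Ec(E)\,E=0$. Here $c$ is an integer-valued function on the union of the sets $R_\lambda$ for diagrams with at most two rows. Its values add up to zero, and its positive values add up to at most $m$.

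Among these diagrams the only hooks are $(n)$ and $(n-1,1)$. Since $n\ge5$, the other diagrams are ordinary, and no two of them are transposes of each other. By Corollary 5.3 and Theorem 5.2, the function $c$ is constant on $R_\lambda$ for each of these ordinary diagrams.

By (2.2) and (2.4), the remaining part of the relation says that $\sum_i c(\sigma-\theta_i)\,\theta_i$ is a multiple of $\sum_i\theta_i$. So $c$ is constant on $R_{(n-1,1)}$ as well.

For $\lambda\ne(n)$ with at most two rows we have $f_\lambda\ge n-1>m$. Hence all these constants are zero. The value of $c$ at the single point of $R_{(n)}$ is then zero too. This proves b).

The nonresonance condition is the case $m=2$. The points with algebraically dependent coordinates form a countable union of proper algebraic subsets, which has measure zero. $\square$

*Remark.* By [S], Theorem 5.4 implies equilibration. Let a pure initial state have weight $p_E$ in the eigenspace with eigenvalue $E$. Then the infinite-time variance of the expectation of an observable $A$ is at most $\|A\|^2\sum_Ep_E^2$.

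*Remark.* For the $SU(k)$ model with $k\ge3$, the nonresonance condition fails even for generic couplings. The hook $(n-2,1,1)$ then occurs in (2.1), and
$$
\sigma-(\sigma-\theta_1)=(\sigma-\theta_2)-(\sigma-\theta_1-\theta_2).
$$
Theorem 5.2 lists all resonances for every $k$. It says nothing about special couplings, such as those of the homogeneous chain.
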